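\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{TheoremA}{Theorem}
\renewcommand{\theTheoremA}{\Alph{TheoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\RP{\R P}
\def\CP{\C P}
\def\cp{\mathcal{P}}
\def\ch{\mathcal{P}^{\mathrm{Ch}}}
\def\eps{\varepsilon}
\def\area{\operatorname{area}}

\begin{document}

\title[Comparing Oakley--Usher Lagrangians]{Comparing Oakley--Usher Lagrangians\\ without Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brendel and Piccirilli compared the Oakley--Usher Lagrangians in $T^*S^n$ and $T^*\RP^n$ with their Chekanov counterparts up to diffeomorphism, Lagrangian isotopy and Hamiltonian isotopy. We give a short proof of their theorem. The Maslov classes are read off from one determinant. The remaining tori are told apart by a reflection: the Chekanov torus has a single class of holomorphic disks of Maslov index two, while the Oakley--Usher torus has a symmetry fixing no class of that index. We also prove the comparison theorem in the quadric and in projective space.
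\end{abstract}

\maketitle

\section{Introduction}

Two Lagrangians with the same classical invariants need not be Hamiltonian isotopic. The first examples were the Clifford and Chekanov tori in $\R^4$, see \cite{Che96,EP97}. In $T^*S^2$, the part of the Clifford torus is played by the Polterovich torus, which Albers--Frauenfelder \cite{AF08} showed to be non-displaceable. Oakley--Usher \cite{OU16} extended it to a family $\cp_{k,m}\subset T^*S^{k+m+1}$. Recently, Brendel--Piccirilli \cite{BP26} introduced a Chekanov version $\ch_{k,m}$ of each member and compared the two. The purpose of this note is to reach their conclusions with fewer tools.

\subsection{The comparison theorems}
Fix integers $0\le k\le m$ with $m\ge1$, and put $n=k+m+1$. The Lagrangians are defined in \S\ref{ssec:def}. Each depends on a size, and the first theorem holds for all sizes.

\begin{TheoremA}[{\cite[Theorem A]{BP26}}]\label{thm:A}
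In $T^*S^n$, the following holds for $\cp_{k,m}$ and $\ch_{k,m}$.
\begin{enumerate}
\item If $k>0$ and $k$ or $m$ is even, their integral homology groups differ.
\item If $k,m$ are odd and $(k,m)\ne(1,1)$, or if $k=0$ and $m>1$, they are diffeomorphic, and no Lagrangian isotopy joins them.
\item If $(k,m)$ is $(0,1)$ or $(1,1)$, a Lagrangian isotopy joins them, but no Hamiltonian isotopy does.
\end{enumerate}
In $T^*\RP^n$ they are always diffeomorphic and never Hamiltonian isotopic. They are Lagrangian isotopic exactly when $(k,m)=(1,1)$. For $k=0$ no smooth isotopy joins them.
\end{TheoremA}

The unit disk bundles compactify to the quadric $Q^n$ and to $\CP^n$.

\begin{TheoremA}[{\cite[Theorem B]{BP26}}]\label{thm:B}
Let $r,r'\in(0,2\pi)$. In $Q^n$, the following holds for $\cp_{k,m}(r)$ and $\ch_{k,m}(r')$.
\begin{enumerate}
\item If $k>0$ and $k$ or $m$ is even, their integral homology groups differ.
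\item If $k,m\ge3$ are odd, they are diffeomorphic, and no Lagrangian isotopy joins them.
\item If $(k,m)=(1,1)$, they are Lagrangian isotopic.
\item If $k=0$, they are Lagrangian isotopic, and they are Hamiltonian isotopic exactly when $r+r'=2\pi$.
\end{enumerate}
In $\CP^n$, a Hamiltonian isotopy takes $\cp_{k,m}(s)$ to $\ch_{k,m}(\pi-s)$, for every $s\in(0,\pi)$.
\end{TheoremA}

\subsection{Method}
We view $T^*S^n$ as the affine quadric $\{z\cdot z=1\}$. Both Lagrangians then consist of points $x\cos\zeta+y\sin\zeta$, where $x\in S^k$, $y\in S^m$ and $\zeta$ runs through a plane curve. The holomorphic volume form takes the value $\pm\dot\zeta\cos^k\zeta\sin^m\zeta$ on their tangent spaces, which gives all Maslov classes at once.

The only rigid statement in Theorem~\ref{thm:A} concerns the tori, where $m=1$. By the maximum principle, the Chekanov torus bounds holomorphic disks of Maslov index two in just one class. Its symmetries must fix this class. The Oakley--Usher torus is invariant under a coordinate reflection, and a parity count shows that this reflection moves every class of Maslov index two. We never look at a holomorphic curve with boundary on the Oakley--Usher torus.

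\subsection{Relation to earlier work}
The proof of Theorem~\ref{thm:A} in \cite{BP26} uses singular reduction by a non-abelian group and the behaviour of the Maslov class under reduction. It also imports two results from \cite{OU16}: the minimal Maslov number of $\cp_{k,m}$ and its non-displaceability. The latter is a Floer homology computation modelled on \cite{AF08}, which needs equivariant transversality. We use none of these. Our one analytic input for Theorem~\ref{thm:A} is the invariance of the mod $2$ count of disks of minimal area.

The ingredients have the following sources. The reflection is the one of \cite{AF08}. There it cancels Floer trajectories, whereas we only need its action on homology. Yau \cite{Yau09} distinguished the Clifford and Chekanov tori by their symmetries, and Augustynowicz--Smith--Wornbard \cite{ASW22} constrain symmetries by disk counts. Finding disks through a conic fibration goes back to \cite{EP97}; for tori in $T^*S^2$ and $T^*S^3$ see \cite{LM14,CPU16}. Lagrangians of the above shape and their phases appear in work of Hashimoto--Sakai \cite{HS12}. The constructions of the isotopies, the covering arguments and the congruence in Theorem~\ref{thm:B}(2) follow \cite{BP26}, written in coordinates.

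For the negative part of Theorem~\ref{thm:B}(4), \cite{BP26} appeals to area and Maslov classes. When $n=2$ and $r'=r\neq\pi$, these take the same values on both tori. We treat this case separately in Proposition~\ref{prop:Q2}, by the deformation method of \cite{Che96,CS10}. That proposition can also be derived from the non-displaceability theorem of \cite{FOOO12}; see \cite{Lou24,BP26b} for related uses of deformations.

\subsection{Outline}
Section~\ref{sec:prelim} states the general facts we use. Section~\ref{sec:construction} describes the Lagrangians, their Maslov classes and their disks. Section~\ref{sec:comparison} proves the two theorems.

\subsection*{Notation and conventions}
We write $T^*S^n=\{(q,p)\in\R^{n+1}\times\R^{n+1}: |q|=1,\ q\cdot p=0\}$ with $\lambda=p\cdot dq$ and $\omega=d\lambda$, and $T^*\RP^n=T^*S^n/\pm1$. The dot product is extended complex bilinearly. Projective lines have area $2\pi$. Hamiltonian isotopies are compactly supported, which is no restriction when moving a closed Lagrangian.

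\section{Preliminaries}\label{sec:prelim}

\subsection{Maslov class and lifts}
Let $\Omega$ be a nowhere vanishing holomorphic volume form on a K\"ahler manifold $X$, and let $L\subset X$ be Lagrangian. The Maslov index of $\beta\in H_2(X,L)$ is the winding number of $\Omega(e_1,\dots,e_n)^2$ along $\partial\beta$, where $e_1,\dots,e_n$ is any real basis of $TL$. In every symplectic manifold, the Maslov class is preserved by Lagrangian isotopies.

Let $W\subset X$ be a coisotropic submanifold whose characteristic leaves are the compact fibres of a bundle $\pi\colon W\to U$. Then $U$ is symplectic, and \emph{Hamiltonian isotopies of $U$ lift to $X$ without increase of Hofer norm}. Indeed, normalize the Hamiltonian $h_t$ to vanish somewhere, and extend $h_t\circ\pi$ using a tubular neighbourhood and a cut-off function.

\subsection{Holomorphic disks}
The next statement is Gromov's cobordism argument in its simplest form. The disks involved have minimal area, so there is no bubbling. See \cite{EP97} and \cite[\S3.1]{Aur15}.

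\begin{theorem}\label{thm:count}
Let $A\subset\C^N$ be a smooth affine variety with the standard K\"ahler form, let $L\subset A$ be a monotone Lagrangian torus, and let $\beta\in H_2(A,L)$ have Maslov index two. Let $J$ be a compatible almost complex structure, standard outside a compact set, for which all $J$-holomorphic disks in the class $\beta$ are regular. Then the parity of the number of these disks through a generic point of $L$ does not depend on $J$.
\end{theorem}

The following inequality is used only in Proposition~\ref{prop:Q2}, and plays no part in Theorem~\ref{thm:A}.

\begin{theorem}[Chekanov \cite{Che98}; see also {\cite[\S2.1]{CS16}}]\label{thm:energy}
Let $L$ be a closed Lagrangian in a closed symplectic manifold, and let $J$ be a tame almost complex structure. The displacement energy $e(L)$ is at least the infimum of the areas of non-constant $J$-holomorphic spheres and disks with boundary on $L$.
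\end{theorem}

\section{Construction}\label{sec:construction}

\subsection{The two families}\label{ssec:def}
Regard $S^k$ and $S^m$ as the unit spheres of the summands of $\R^{n+1}=\R^{k+1}\oplus\R^{m+1}$. Put
\[
F=S^k\times S^m,\ \ T=\pi\quad\text{if }k>0,\qquad\qquad F=\{1\}\times S^m,\ \ T=2\pi\quad\text{if }k=0 .
\]
Let $H=\{(\rho,\theta):\rho>0\}$, with area form $d\rho\wedge d\theta$, and define $\Phi\colon H\times F\to T^*S^n$ by
\[
\Phi(\rho,\theta,x,y)=\bigl(x\cos\theta+y\sin\theta,\ \rho(-x\sin\theta+y\cos\theta)\bigr).
\]
Then $\Phi^*\lambda=\rho\,d\theta$. We have $|p|=\rho$ and $q-ip/\rho=e^{i\theta}(x-iy)$. So $\Phi$ is an immersion, and the identifications it makes are generated by
\begin{equation}\label{eq:ident}
(\theta,x,y)\sim(\theta+\pi,-x,-y)\quad\text{if }k>0,\qquad(\theta,x,y)\sim(\theta+2\pi,x,y)\quad\text{if }k=0 .
\end{equation}
Its image is therefore an $F$-bundle over the cylinder $Y=H/T\Z$, and the preimage of an embedded curve in $Y$ is Lagrangian.

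In $T^*\RP^n$ we have the further identification $\theta\sim\theta+\pi$. Put $\bar F=F/\pm1$ for $k>0$ and $\bar F=F$ for $k=0$. Then $\Phi$ induces an embedding
\begin{equation}\label{eq:proj}
\bar Y\times\bar F\hookrightarrow T^*\RP^n,\qquad \bar Y=H/\pi\Z .
\end{equation}
The cylinders $Y$ and $\bar Y$ are the reduced spaces of \cite{BP26}, and the following is the definition given there.

\begin{definition}
In $T^*S^n$, the Lagrangian $\cp_{k,m}(r)$ is the preimage of the circle $\rho=r/2\pi$ in $Y$. The Lagrangian $\ch_{k,m}(a)$ is the preimage of the boundary of a smooth closed disk $\Delta\subset Y$, of area $a$ if $k=0$ and $a/2$ if $k>0$. In $T^*\RP^n$, the Lagrangians $\cp_{k,m}(s)$ and $\ch_{k,m}(a)$ are the preimages of the circle $\rho=s/\pi$ in $\bar Y$ and of the boundary of a disk $\Delta\subset\bar Y$ of area $a$.
\end{definition}

We abbreviate them to $\cp$ and $\ch$, and we identify $\Delta$ with a lift to $H$. Our arguments apply to every choice of $\Delta$.

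\subsection{The affine quadric}
Let $c$ be a positive smooth function of $|p|^2$. Since $q\cdot p=0$, the map
\begin{equation}\label{eq:c}
(q,p)\longmapsto z=cq-ip/c\in\C^{n+1}
\end{equation}
pulls the standard primitive $\frac12\operatorname{Im}(\bar z\cdot dz)$ back to $(p/c)\cdot d(cq)=\lambda$. Choose $c$ with $c^2-|p|^2/c^2=1$. Then \eqref{eq:c} is a symplectomorphism onto
\[
A=\{z\in\C^{n+1}:z\cdot z=1\},
\]
with inverse $q=\operatorname{Re}z/|\operatorname{Re}z|$, $p=-|\operatorname{Re}z|\operatorname{Im}z$. Writing $\rho=\sinh t\cosh t$, so that $c=\cosh t$, the map $\Phi$ becomes
\begin{equation}\label{eq:zeta}
z=x\cos\zeta+y\sin\zeta,\qquad\zeta=\theta-it .
\end{equation}
Thus $\zeta$ identifies $H$ with the lower half-plane, preserving orientation.

\begin{lemma}\label{lem:maslov}
\begin{enumerate}
\item A class in $H_2(A,\ch)$ whose boundary covers $\partial\Delta$ with degree $j$ has Maslov index $2j$ and area $j\area(\Delta)$. In particular, $\ch$ is monotone.
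\item A class in $H_2(A,\cp)$ along whose boundary $\theta$ increases by $jT$ has Maslov index $j(n-1)T/\pi$.
\end{enumerate}
The minimal Maslov number of $\ch$ is $2$. That of $\cp$ is $n-1$ if $k>0$ and $2(n-1)$ if $k=0$.
\end{lemma}

\begin{proof}
Take $\Omega(e_1,\dots,e_n)=\det(z,e_1,\dots,e_n)$. The Lagrangian over a curve $\zeta(\tau)$ has a tangent basis consisting of $\dot\zeta(-x\sin\zeta+y\cos\zeta)$, an orthonormal basis of $T_xS^k$ multiplied by $\cos\zeta$, and one of $T_yS^m$ multiplied by $\sin\zeta$. On this basis,
\[
\Omega^2=\dot\zeta^{\,2}\cos^{2k}\zeta\,\sin^{2m}\zeta
=(-1)^m4^{1-n}\,\dot\zeta^{\,2}\,e^{2i(n-1)\zeta}\,(1+e^{-2i\zeta})^{2k}(1-e^{-2i\zeta})^{2m}.
\]
As $|e^{-2i\zeta}|<1$, the last two factors do not wind. Along $\partial\Delta$ only $\dot\zeta^{\,2}$ winds, and along a horizontal line only the exponential does. The area is the integral of $\rho\,d\theta$. Every $j$ occurs, because $F$ is connected and $A$ is simply connected.
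\end{proof}

\subsection{The tori}\label{ssec:tori}
In this subsection $m=1$, so that $k\in\{0,1\}$. Put $u=z_n+iz_{n+1}$ and $v=z_n-iz_{n+1}$. For $k=1$, put also $u'=z_1+iz_2$ and $v'=z_1-iz_2$. Define $f\colon A\to\C$ as follows:
\begin{equation}\label{eq:f}
\begin{aligned}
k=0:&\qquad f=z_1,&&\text{so that}\quad uv=1-f^2;\\
k=1:&\qquad f=u'v',&&\text{so that}\quad uv=1-f.
\end{aligned}
\end{equation}
At the point \eqref{eq:zeta}, $f$ equals $\cos\zeta$ or $\cos^2\zeta=\frac12(1+\cos2\zeta)$, respectively. This function maps $Y$ biholomorphically onto $\C\setminus[-1,1]$ or $\C\setminus[0,1]$. It takes each circle $\rho=\mathrm{const}$ to an ellipse with a focus at $1$.

Let $\delta\in H_2(A,\ch)$ be the class of the disks $\Phi(\Delta\times\{(x,y)\})$.

\begin{lemma}\label{lem:disks}
Every non-constant holomorphic disk in $A$ with boundary on $\ch$ represents $j\delta$ for some $j\ge1$. The disks in the class $\delta$ are regular, and exactly one passes through each point of $\ch$.
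\end{lemma}

\begin{proof}
Let $F_\C\cong(\C^*)^{n-1}$ be the complexification of the torus $F$, obtained by allowing complex solutions of $x\cdot x=1=y\cdot y$ (with $x=1$ if $k=0$). Let $\Delta'\subset\C$ be the image of $\Delta$ under $f$. Formula \eqref{eq:zeta} identifies neighbourhoods of $\Delta\times F_\C$ and $f^{-1}(\Delta')$ biholomorphically, and it takes $\partial\Delta\times F$ to $\ch$.

Let $w$ be a holomorphic disk with boundary on $\ch$. Then $f\circ w$ maps the boundary to $\partial\Delta'$, so its image lies in $\Delta'$ by the argument principle. Hence $w$ maps into $\Delta\times(\C^*)^{n-1}$. Its $\C^*$-components have no zeros and have modulus one on the boundary, so they are constant. Thus $w$ is a branched cover of some $\Delta\times\{(x,y)\}$, of degree $j\geq1$. For $j=1$, the linearized operator is a sum of Cauchy--Riemann operators on line bundles of Maslov indices $2,0,\dots,0$, and these are onto.
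\end{proof}

The reflection $\sigma\colon z_{n+1}\mapsto-z_{n+1}$ is a holomorphic symplectomorphism of $A$. It preserves $\cp$ and $f$, and exchanges $u$ and $v$.

\begin{lemma}\label{lem:reflection}
No class of Maslov index two in $H_2(A,\cp)$ is fixed by $\sigma$.
\end{lemma}

\begin{proof}
By \eqref{eq:f}, the zero divisor of $f-1$ is $E+\sigma(E)$, where $E=\{f=1,\ u=0\}$. It is disjoint from $\cp$. Let $\beta$ have Maslov index two. By Lemma~\ref{lem:maslov}, $\theta$ increases by $T$ along $\partial\beta$, so $f$ goes once around an ellipse enclosing $1$. Therefore
\[
1=\beta\cdot E+\beta\cdot\sigma(E)=\beta\cdot E+\sigma_*\beta\cdot E .
\]
If $\sigma_*\beta=\beta$, the right-hand side is even.
\end{proof}

\subsection{The compactifications}
Now let $k,m$ be arbitrary again, and write $Q^n=\{[z_0:z]:z_0^2=z\cdot z\}$. The standard embeddings of the open unit disk bundles, see \cite{OU16}, are
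\[
\begin{aligned}
D^*S^n&\to Q^n,& (q,p)&\mapsto\bigl[\sqrt{1-|p|^2}:q-ip\bigr],\\
D^*\RP^n&\to\CP^n,& \pm(q,p)&\mapsto[cq-ip/c],\quad c^2=1+\sqrt{1-|p|^2}.
\end{aligned}
\]
They are symplectic by the computation following \eqref{eq:c}, since both representatives have norm $\sqrt2$. The Lagrangians of Theorem~\ref{thm:B} are the images of those over curves in $\{\rho<1\}$. With $\zeta=\theta-it$, the map $\Phi$ becomes
\begin{equation}\label{eq:closed}
\begin{aligned}
&[1:x\cos\zeta+y\sin\zeta]\in Q^n,&&\text{where }\rho=\tanh t,\\
&[x\cos\zeta+y\sin\zeta]\in\CP^n,&&\text{where }\rho=\tanh2t .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:cap}
Consider either $Q^n$ with $k=0$, or $\CP^n$ with any $k$. Adding one point at $\rho=1$ turns the cylinder $\{0<\rho<1\}$ into an open symplectic disk $U$, and $\Phi$ extends to a coisotropic embedding of $U\times\bar F$ with characteristic leaves $\{\mathrm{pt}\}\times\bar F$.
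\end{lemma}

\begin{proof}
Use the coordinate $\xi=e^{-i\zeta}$ for $Q^n$ and $\xi=e^{-2i\zeta}$ for $\CP^n$. It identifies the cylinder with $\{0<|\xi|<1\}$, and turns \eqref{eq:closed} into
\[
\bigl[2\xi:(1+\xi^2)x-i(1-\xi^2)y\bigr],\qquad\text{respectively}\qquad\bigl[(1+\xi)x-i(1-\xi)y\bigr].
\]
These formulas make sense on $U=\{|\xi|<1\}$, where the coefficients of $x$ and $y$ do not vanish. The image point determines $2\xi/(1+\xi^2)$, respectively $(1-\xi)^2/(1+\xi)^2$. Both functions are univalent on $U$, so we get an embedding of $U\times\bar F$. The symplectic form pulls back to $d\rho\wedge d\theta$ for $\xi\ne0$. By continuity it pulls back to a form on $U$, which is positive because the embedding is holomorphic in $\xi$. The image has dimension $n+1$, so it is coisotropic.
\end{proof}

\section{Comparison}\label{sec:comparison}

\subsection{Proof of Theorem~\ref{thm:A}}
We begin with $T^*S^n=A$.

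\smallskip
\emph{Topology.} We have $\ch\cong S^1\times F$. By \eqref{eq:ident}, $\cp\cong S^1\times F$ for $k=0$, while for $k>0$ it is the mapping torus of $-1$ on $S^k\times S^m$. If $k$ and $m$ are odd, this map is isotopic to the identity, and again $\cp\cong S^1\times F$. Suppose that $k>0$ and that $k$ or $m$ is even. The rational cohomology of $\cp=(S^1\times F)/\pm1$ is the invariant part of that of $S^1\times F$. The antipodal map reverses the orientation of an even-dimensional sphere, so $\cp$ has smaller total Betti number than $\ch$. This proves (1).

\smallskip
\emph{Lagrangian isotopy.} By Lemma~\ref{lem:maslov}, the minimal Maslov numbers of $\cp$ and $\ch$ differ unless $m=1$. This proves (2).

Let $m=1$. For a smooth simple closed curve $\gamma\subset\C$ and $\eps\in\R$, put
\[
L(\gamma,\eps)=\{f\in\gamma,\ |u|^2-|v|^2=\eps\},
\]
with the additional condition $|u'|^2-|v'|^2=\eps$ if $k=1$. The Hopf map $(u,v)\mapsto(uv,|u|^2-|v|^2)$ is a circle bundle away from the origin. By \eqref{eq:f}, $L(\gamma,\eps)$ is thus an embedded torus depending smoothly on $(\gamma,\eps)$, provided that $\eps\ne0$ or that $\gamma$ avoids $\{\pm1\}$ (for $k=0$) or $\{0,1\}$ (for $k=1$). It is Lagrangian, being a one-parameter family of orbits of $\mathrm{SO}(k+1)\times\mathrm{SO}(2)$ in one level of the moment map. Both $\cp$ and $\ch$ have the form $L(\gamma,0)$. To pass from one to the other, raise $\eps$ to $1$, move the first curve to the second, and lower $\eps$ to $0$.

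\smallskip
\emph{Hamiltonian isotopy.} Let $m=1$, and suppose that a compactly supported symplectomorphism $\phi$ takes $\ch$ to $\cp$. Then $g=\phi^{-1}\sigma\phi$ preserves $\ch$ and is holomorphic outside a compact set. Let $J_0$ be the complex structure of $A$. By Lemma~\ref{lem:disks}, the structure $g_*J_0$ has exactly one disk in the class $g_*\delta$ through each point of $\ch$, and it is regular. By Theorem~\ref{thm:count}, the class $g_*\delta$ also contains a $J_0$-holomorphic disk. As it has Maslov index two, Lemma~\ref{lem:disks} gives $g_*\delta=\delta$. So $\sigma$ fixes $\phi_*\delta$, contradicting Lemma~\ref{lem:reflection}. This completes (3).

\smallskip
\emph{The quotient $T^*\RP^n$.} By \eqref{eq:proj}, both Lagrangians are diffeomorphic to $S^1\times\bar F$. Smooth, Lagrangian and Hamiltonian isotopies all lift to the double cover $T^*S^n$.

For $k=0$, the preimage of $\cp$ is connected. The preimage of $\ch$ has two components, lying over $\partial\Delta$ and over its translate by $\pi$. Hence there is no smooth isotopy.

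For $k>0$, the preimages are the Lagrangians $\cp$ and $\ch$ of $T^*S^n$, so the obstructions found above apply. For $(k,m)=(1,1)$, the tori $L(\gamma,\eps)$ are invariant under $-1$, so the Lagrangian isotopy descends. \qed

\subsection{Proof of Theorem~\ref{thm:B}}
Part (1) and the diffeomorphism in (2) were proved above.

For (2), the lines of $Q^n$ generate $H_2(Q^n)$ and have Maslov index $2n$. So the Maslov class induces a homomorphism $H_1(L)\to\Z/2n$. For both Lagrangians $H_1(L)\cong\Z$, and by Lemma~\ref{lem:maslov} the generators go to $\pm(n-1)$ and $\pm2$, respectively. These differ modulo $2n$, since $n\ge7$.

For (3), the maps $(q,p)\mapsto(q,\kappa p)$ with $0<\kappa\le1$ take Lagrangians to Lagrangians. Use them to shrink both tori, until the shrunken isotopy from Theorem~\ref{thm:A} fits into $D^*S^3$.

In the disk $U$ of Lemma~\ref{lem:cap}, the curve defining $\cp$ bounds area $2\pi-r$ in the case of $Q^n$, and $\pi-s$ in the case of $\CP^n$. Any two simple closed curves in $U$ are isotopic, and they are Hamiltonian isotopic if they bound the same area. Lifting these isotopies proves the statement on $\CP^n$ and the positive statements in (4).

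It remains to show that for $k=0$ and $a<a'$, the Lagrangians $\ch(a)$ and $\ch(a')$ are not Hamiltonian isotopic in $Q^n$. Suppose they are. The group $H_2(Q^n,\ch(a))$ is generated by lines and by classes in $D^*S^n$. By Lemma~\ref{lem:maslov}, the classes of Maslov index two therefore have the set of areas
\[
a+(2\pi-na)\Z .
\]
This set must be the same for $a'$. Hence $2\pi-na'=-(2\pi-na)\neq0$, and $a'-a=\frac2n(2\pi-na)$ is an integer multiple of $2\pi-na$. This forces $n=2$, $a<\pi$ and $a'=2\pi-a$. But $\ch(2\pi-a)$ is Hamiltonian isotopic to $\cp(a)$, so the next proposition finishes the proof. \qed

\begin{proposition}\label{prop:Q2}
For $0<a<\pi$, no symplectomorphism of $Q^2$ takes $\cp_{0,1}(a)$ to $\ch_{0,1}(a)$.
\end{proposition}

\begin{proof}
\emph{Tori near $\cp$.} Let $\rho=a/2\pi$. The angular momentum $q\times p$ maps the hypersurface $\{|p|=\rho\}$ onto a round sphere of radius $\rho$, and its fibres are the characteristics. The first coordinate, which we call the height, generates a rotation of period $2\pi$. So the circle at height $\eps$ bounds a cap of area $a-2\pi|\eps|$, out of a total area $2a$. For $\eps\ne0$, this cap can be displaced with energy arbitrarily close to its area. The preimages $\cp_\eps$ of these circles form a smooth family of Lagrangian tori with $\cp_0=\cp$. Lifting the displacements gives
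\begin{equation}\label{eq:upper}
e(\cp_\eps)\le a-2\pi|\eps|\qquad\text{for small }\eps\ne0 .
\end{equation}

\emph{Disks on $\ch$.} Let $J_0$ be the complex structure of $Q^2$. The affine part $\{z_0\ne0\}$ is biholomorphic to $A$, and by \eqref{eq:closed} the description of disks in Lemma~\ref{lem:disks} applies there. Pick $\nu$ in the interior of $\Delta'$. For $\beta\in H_2(Q^2,\ch)$, let $d$ and $d'$ be its intersection numbers with the curves $\{z_0=0\}$ and $\{z_1=\nu z_0\}$, which miss $\ch$. Then
\[
\area(\beta)=(2\pi-a)d+ad',
\]
since this holds for lines and for classes in the affine part. For holomorphic disks $d,d'\ge0$, and $d=0$ only if the disk lies in the affine part. Non-constant holomorphic spheres have area at least $2\pi$. So every non-constant holomorphic disk or sphere either represents $\delta$ or has area at least $b=\min(2a,2\pi-a)>a$.

\emph{Conclusion.} Suppose that a symplectomorphism $\phi$ takes $\cp$ to $\ch$. Write $\phi(\cp_\eps)=h_\eps(\ch)$ for a smooth family of diffeomorphisms $h_\eps$ of $Q^2$ with $h_0=\mathrm{id}$. We use Fukaya's trick of transporting the complex structure. For small $\eps$, the structure $(h_\eps)_*J_0$ is tame. Its spheres, and its disks on $\phi(\cp_\eps)$, are the images under $h_\eps$ of the curves just considered. Those coming from the class $\delta$ have area $a(\eps)=\int_\delta h_\eps^*\omega$, a smooth function with $a(0)=a$. The others have area at least $(1-O(|\eps|))\,b>a(\eps)$, because $h_\eps^*\omega\ge(1-O(|\eps|))\,\omega$ on complex lines. Theorem~\ref{thm:energy} and \eqref{eq:upper} now give
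\[
a(\eps)\le e(\phi(\cp_\eps))=e(\cp_\eps)\le a-2\pi|\eps|
\]
for small $\eps$ of either sign. This is impossible for a differentiable function with $a(0)=a$.
\end{proof}

\end{document}
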